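\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb, amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{qu}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\res}{\mathord{\restriction}}

\begin{document}

\title{Characterizing the Spaces Dominated by $I$ or $\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If $X$ is compact, metrizable and strongly countable dimensional, then there is an open continuous linear map of $C_p(I)$ onto $C_p(X)$. Conversely, $X$ has these three properties whenever $C_p(X)$ is merely a uniformly continuous image of $C_p(I)$. This answers questions of Gartside and Feng, of Levin, and of G\'orak, Krupski and Marciszewski. The spaces $\ell$-dominated by the reals are also characterized.
\end{abstract}

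\section{Introduction}

All spaces are Tychonoff, a \emph{compactum} is a non-empty compact metrizable space, and $I=[0,1]$. We write $C_p(X)$ for the space $C(X)$ of continuous real functions on $X$ with the pointwise topology. If $C_p(Y)$ is a continuous linear image of $C_p(X)$, one says that $X$ \emph{$\ell$-dominates} $Y$. If it is a uniformly continuous image, then $X$ \emph{$u$-dominates} $Y$. A space is \emph{strongly countable dimensional} if countably many closed finite dimensional sets cover it.

The problem of determining the spaces $\ell$-dominated by $I$ goes back to Leiderman, Morris and Pestov \cite{LMP}, who showed that they include all finite dimensional compacta.\footnote{We refer to the published version. The 1992 preprint asserts that finite dimension is also necessary. This was disproved by Levin and Sternfeld, see \cite[Remark 4.6]{LMP}.} Levin \cite{Levin} proved that for these compacta the linear surjection can be taken to be open, which is not automatic \cite{LLP}. He asked for which compacta an open linear surjection exists \cite[Problem 4.4]{Levin}. Gartside and Feng \cite{GF} ranked the strongly countable dimensional compacta by a countable ordinal, the fd-height. They proved that $I$ $\ell$-dominates those of finite fd-height, and that every space $\ell$-dominated by $I$ is a strongly countable dimensional compactum. They asked which of these bounds is exact, and tentatively conjectured that finite fd-height is necessary. G\'orak, Krupski and Marciszewski \cite{GKM} reached all countable heights by giving up linearity: $I$ $u$-dominates every strongly countable dimensional compactum. They obtained the converse under an additional hypothesis on the map.

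We settle the linear, the open linear and the uniform problems, and find that they have the same answer. Following \cite{GF}, for compacta $X$ and $Y$ we call a continuous linear map $T:C_p(X)\to C_p(Y)$ \emph{$c$-good} if $\|T\|\le 1$ and each $f\in C(Y)$ equals $Tg$ for some $g$ with $\|g\|\le c\|f\|$. Norms of functions are always supremum norms.

\begin{thm}\label{main1} \

(a) Let $K$ be a strongly countable dimensional compactum and let $c>1$. Then there is an open continuous linear map $T$ of $C_p(I)$ onto $C_p(K)$ which is positive, is $c$-good, and satisfies $T1=1$.

(b) Every non-empty space $u$-dominated by $I$ is a strongly countable dimensional compactum.
\end{thm}

So a non-empty space is $\ell$-dominated by $I$ if and only if it is a strongly countable dimensional compactum. The restriction $c>1$ is sharp for every $K$ of dimension at least $2$ (Corollary~\ref{sharp}).

Part (a) also closes the corresponding gap in \cite{GF} for the reals. A space is \emph{submetrizable} if it admits a continuous injection into a metrizable space. It is $k_\omega$ if it is the union of compact sets $K_1\subseteq K_2\subseteq\cdots$ such that a set is closed as soon as its trace on each $K_n$ is closed.

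\begin{thm}\label{main2}
For a non-empty space $X$ the following are equivalent:

(a) $X$ is submetrizable, $k_\omega$ and strongly countable dimensional;

(b) there is an open continuous linear map of $C_p(\R)$ onto $C_p(X)$;

(c) $\R$ $\ell$-dominates $X$.
\end{thm}

Part (b) of Theorem~\ref{main1} is a special case of the next result, which answers Question~4.1 of \cite{GKM}.

\begin{thm}\label{main3}
Suppose a compactum $X$ $u$-dominates a non-empty space $Y$. Then $Y$ is a compactum, and is covered by countably many closed sets each having a continuous finite-to-one map into a finite power of $X$. In particular, if $X$ is zero-dimensional, or strongly countable dimensional, then so is $Y$.
\end{thm}

That $Y$ is a compactum is known. The conclusions about dimension were proved in \cite[Theorem 4.2]{GKM} assuming that, for some constant $c$, each $f\in C(Y)$ has a preimage of norm at most $c\|f\|$. The extensions to non-compact spaces in \cite{EV, ELV} also assume that preimages can be bounded. Theorem~\ref{main3} has no such hypothesis.

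We recall the fd-height from \cite{GF}. For a compactum $K$ put $K^{[0]}=K$, let $K^{[\alpha+1]}$ consist of the points of $K^{[\alpha]}$ with no finite dimensional neighborhood in $K^{[\alpha]}$, and take intersections at limit ordinals. By the Baire category theorem, $K$ is strongly countable dimensional exactly when some $K^{[\beta]}$ with $\beta$ countable is empty. The least such $\beta$ is the \emph{fd-height}. By compactness it has the form $\alpha+1$, and $K^{[\alpha]}$ is a finite dimensional compactum. For closed $C\subseteq K$, induction gives $C^{[\beta]}\subseteq C\cap K^{[\beta]}$ for all $\beta$. Compacta $F_k$ of each finite height $k$ are constructed in \cite{GF}. The one point compactification of $\bigoplus_k F_k$ is strongly countable dimensional and has infinite height, so Theorem~\ref{main1} refutes the conjecture mentioned above.

Part~(a) of Theorem~\ref{main1} is proved in Section~\ref{Idom}. From \cite{GF} we take the induction on fd-height, the use of partitions of unity, and the observation that averaging many Kolmogorov maps gives constants close to $1$. In \cite{GF} each inductive step splits $C(K)$ into two factors and multiplies the constant by $8$, which stops the induction at $\omega$. In \cite{GKM} the constants are kept near $1$ by means of non-linear maps. We avoid the splitting altogether. Instead we map onto $C_p(K)$, with no loss in the constant, from $C_p(Z)$, where $Z$ consists of $K^{[\alpha]}$ and a null sequence of arcs accumulating on it. As $Z$ is finite dimensional, passing from $I$ to $Z$ costs arbitrarily little. Openness comes from a counting argument, which also gives a short new proof of Levin's theorem.

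Theorem~\ref{main2} is deduced in Section~\ref{Rdom}. There we also note that $\R$ $u$-dominates every compactum, so $u$-domination cannot be added to its list of equivalent conditions.

Theorem~\ref{main3} is proved in Section~\ref{Pdom}. The plan of covering $Y$ by domains of finite-to-one maps is that of \cite{GKM}, where the maps come from the finite supports of Gul'ko \cite{Gulko}. Those supports determine the value $Tf(y)$ only up to a bounded error. We use instead the countable set of all coordinates which affect $Tf(y)$ on a fixed ball. This allows arbitrarily small errors, and then Baire category replaces the hypothesis on preimages.

Two questions are left open by our arguments.
\begin{qu} \

(1) For which compacta $K$ is there a $1$-good map of $C_p(I)$ onto $C_p(K)$?

(2) Does $u$-domination between compact spaces preserve zero-dimensionality when metrizability is not assumed?
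\end{qu}

\section{Constructing Open Surjections from $C_p(I)$}\label{Idom}

\subsection{Faithful Maps}

For a compactum $X$ we identify the dual of the Banach space $C(X)$ with the space $M(X)$ of finite signed Borel measures, normed by total variation. As in Sternfeld's treatment of superpositions \cite{Stern}, we work mainly with adjoints.

Let $X$ and $Y$ be compacta and let $0<\theta\le1$. Call a linear map $T:C(X)\to C(Y)$ \emph{$\theta$-faithful} if
\begin{itemize}
\item[(F1)] $T$ is continuous from $C_p(X)$ to $C_p(Y)$, $T$ is positive, and $T1=1$;
\item[(F2)] $\|T^*\mu\|\ge\theta\|\mu\|$ for all $\mu\in M(Y)$;
\item[(F3)] if $\mu\in M(Y)$ and $T^*\mu$ has finite support, then $\mu$ has finite support.
\end{itemize}
By (F1) we have $\|T\|=1$, so the adjoint $T^*:M(Y)\to M(X)$ is defined. The first lemma is immediate from the definition.

\begin{lem}\label{comp}
The composition of a $\theta_1$-faithful map and a $\theta_2$-faithful map is $\theta_1\theta_2$-faithful. If $Y\subseteq X$ are compacta, then the restriction map $C(X)\to C(Y)$ is $1$-faithful.
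\end{lem}

For closed $A\subseteq X$, let $C(X;A)$ denote the set of functions in $C(X)$ vanishing on $A$. As in \cite{Levin}, we obtain openness by comparing such subspaces for finite sets $A$.

\begin{lem}\label{open}
A $\theta$-faithful map $T:C(X)\to C(Y)$ is $c$-good for every $c>1/\theta$, and is an open map of $C_p(X)$ onto $C_p(Y)$.
\end{lem}

\begin{proof}
Let $B$ be the closed unit ball of $C(X)$. If $f$ is outside the norm closure of $T(B)$, the Hahn--Banach theorem gives $\mu$ with $\|T^*\mu\|<\mu(f)\le\|\mu\|\|f\|$, so $\|f\|>\theta$ by (F2). Hence for any $f\in C(Y)$ and $0<\eta<1$ there is $g$ with $\|g\|\le\|f\|/\theta$ and $\|f-Tg\|\le\eta\|f\|$. Applying this to the successive remainders and summing, we find $g$ with $Tg=f$ and $\|g\|\le\|f\|/(\theta(1-\eta))$. So $T$ is $c$-good for all $c>1/\theta$. In particular it is a quotient map for the norm topologies.

Now fix a finite $F\subseteq X$ and $\epsilon>0$. We must show that the image of $W=\{g:|g|<\epsilon\text{ on }F\}$ is a neighborhood of $0$ in $C_p(Y)$. Let $N=C(X;F)$. This subspace is norm closed and has finite codimension, so the same holds for the larger subspace $T^{-1}(T(N))$, and therefore for $T(N)$. Thus $T(N)=\bigcap_{i\le k}\ker\mu_i$ for some $\mu_1,\dots,\mu_k\in M(Y)$. Each $T^*\mu_i$ annihilates $N$, and so is supported in $F$. By (F3) all the $\mu_i$ are supported in one finite set $S\subseteq Y$. Hence $C(Y;S)\subseteq T(N)$.

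For $s\in S$ choose $g_s$ so that $Tg_s$ is $1$ at $s$ and $0$ on the rest of $S$. For any $f\in C(Y)$, the function $f-\sum_s f(s)Tg_s$ vanishes on $S$, so it equals $Th$ for some $h\in N$. Then $f=T(h+\sum_s f(s)g_s)$, and this preimage lies in $W$ provided $\sum_s|f(s)|\,\|g_s\|<\epsilon$. This inequality defines a neighborhood of $0$ in $C_p(Y)$.
\end{proof}

\subsection{Constructing Faithful Maps}

\paragraph{Kolmogorov Maps Give Faithful Maps}

The next lemma is a standard form of the construction of Kolmogorov \cite{Kol} and Ostrand \cite{Ost}. We include the category proof, which follows Kahane \cite{Kah}.

\begin{lem}\label{kolm}
Let $m>n\ge1$. There are continuous maps $\phi_1,\dots,\phi_m:I^n\to I$ such that for every $\epsilon>0$ there are finite families $\mathcal A_1,\dots,\mathcal A_m$ of non-empty closed subsets of $I^n$, of diameter less than $\epsilon$, satisfying:
\begin{itemize}
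\item[(i)] each point of $I^n$ lies in $\bigcup\mathcal A_q$ for at least $m-n$ values of $q$;
\item[(ii)] the sets $\phi_q(A)$, indexed by the pairs $(q,A)$ with $A\in\mathcal A_q$, are pairwise disjoint.
\end{itemize}
\end{lem}

\begin{proof}
Let $G_\epsilon$ be the set of tuples in the complete metric space $C(I^n,I)^m$ for which such families exist for the given $\epsilon$. It is open, because disjoint compact sets are a positive distance apart. Once we show that it is dense, any member of $\bigcap_j G_{1/j}$ will do.

Take $(\psi_q)_q$ and $\eta>0$, and let $k$ be a positive integer. For fixed $q$, remove from $I$ the open intervals
\[ \Big(\frac{jm+q-1}{km},\frac{jm+q}{km}\Big),\qquad 0\le j<k. \]
The components of what remains have length less than $1/k$. Let $\mathcal A_q$ be the pairwise disjoint family of all products of $n$ such components. A number is removed for at most one $q$, so (i) holds. For large $k$, each $A\in\mathcal A_q$ has diameter less than $\epsilon$, and $\psi_q(A)$ has diameter less than $\eta$. Choose pairwise distinct numbers $t_{q,A}\in I$ with $|t_{q,A}-\psi_q|<2\eta$ on $A$. By Tietze's theorem, followed by truncation, there are continuous $\phi_q:I^n\to I$ with $\|\phi_q-\psi_q\|\le2\eta$ and $\phi_q=t_{q,A}$ on each $A\in\mathcal A_q$. These satisfy (ii).
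\end{proof}

\begin{thm}\label{cube}
Let $m>3n$, and let $\phi_1,\dots,\phi_m$ be as in Lemma~\ref{kolm}. Then $Tg=\frac1m\sum_{q=1}^m g\circ\phi_q$ defines a $(1-2n/m)$-faithful map $C(I)\to C(I^n)$.
\end{thm}

\begin{proof}
Condition (F1) is clear. Note that $(T^*\mu)(E)=\frac1m\sum_q\mu(\phi_q^{-1}(E))$ for Borel sets $E\subseteq I$.

For (F2), take $f\in C(I^n)$ with $\|f\|\le1$, and $\eta>0$. Choose families as in Lemma~\ref{kolm} so fine that $f$ varies by at most $\eta$ on each member $A$, and pick $x_A\in A$. By (ii) there is $g\in C(I)$ with $\|g\|\le1$ which equals $f(x_A)$ on $\phi_q(A)$ whenever $A\in\mathcal A_q$. By (i), $\|f-Tg\|\le\eta+2n/m$. So for all $\mu\in M(I^n)$,
\[ \mu(f)\le\|T^*\mu\|+(\eta+2n/m)\|\mu\|. \]
Letting $\eta\to0$ and taking the supremum over $f$ gives (F2).

For (F3), write $\Phi(S)=\bigcup_q\phi_q(S)$. We first claim that
\begin{equation}\label{count}
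|\Phi(S)|\ge(m-n)|S|\quad\text{for every finite }S\subseteq I^n.
\end{equation}
Indeed, take families so fine that no member contains two points of $S$. By (i) there are at least $(m-n)|S|$ pairs $(q,A)$ with $A\in\mathcal A_q$ and $A\cap S\ne\emptyset$. The corresponding sets $\phi_q(A)$ all meet $\Phi(S)$, and are disjoint by (ii).

Suppose $T^*\mu$ is supported in a finite set $F$. We enlarge $F$ by a closure process, similar to those used with Hrushovski's predimensions in model theory. Let $S_0=\emptyset$. Given $S_k$, if some $x\notin S_k$ has $\phi_q(x)\in F\cup\Phi(S_k)$ for more than $n$ values of $q$, choose one and put $S_{k+1}=S_k\cup\{x\}$. Each step adds at most $m-n-1$ points to $F\cup\Phi(S_k)$. So whenever $S_k$ is defined, \eqref{count} gives
\[ (m-n)k\le|F\cup\Phi(S_k)|\le|F|+(m-n-1)k, \]
that is, $k\le|F|$. The process therefore ends with a finite set $S$. Put $F'=F\cup\Phi(S)$. Each point outside $S$ belongs to at most $n$ of the sets $\phi_q^{-1}(F')$.

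Let $\nu$ be the restriction of $\mu$ to $I^n\setminus S$. Then $T^*\nu=T^*\mu-T^*(\mu\res S)$ is supported in $F'$. Using (F2),
\[ \Big(1-\frac{2n}m\Big)\|\nu\|\le\|T^*\nu\|=|T^*\nu|(F')\le\frac1m\sum_{q=1}^m|\nu|(\phi_q^{-1}(F'))\le\frac nm\|\nu\|. \]
Since $m>3n$, this forces $\nu=0$. So $\mu$ is supported in $S$.
\end{proof}

Every finite dimensional compactum embeds in some $I^n$, and $m$ may be as large as we please. So Lemma~\ref{comp} yields:

\begin{cor}\label{fd}
For every finite dimensional compactum $K$ and every $0<\theta<1$ there is a $\theta$-faithful map $C(I)\to C(K)$.
\end{cor}

\paragraph{Faithful Maps Can Be Glued Without Loss}

\begin{lem}\label{glue}
Let $A$ be a non-empty proper closed subset of a compactum $K$. Suppose that for every compactum $C\subseteq K\setminus A$ there is a $\theta$-faithful map $C(I)\to C(C)$. Then there are a compactum $Z\subseteq A\times I$ and a $\theta$-faithful map $T:C(Z)\to C(K)$.
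\end{lem}

\begin{proof}
Fix a metric $d$ on $K$ and let $U=K\setminus A$. We begin as in Dugundji's extension theorem \cite{Dug}. Take a countable, locally finite partition of unity $(p_j)_{j\in J}$ on $U$, where $J\subseteq\{1,2,\dots\}$, such that the support $C_j$ of each $p_j$ is non-empty and lies in a ball $B(y,d(y,A)/4)$ with $y\in U$. Then $C_j$ is compact and $\operatorname{diam}C_j\le d(C_j,A)$. Choose $a_j\in A$ with $d(a_j,C_j)=d(A,C_j)$. For $y\in C_j$ we have $d(a_j,y)\le 2d(C_j,A)$, so
\begin{equation}\label{dug}
d(a_j,a)\le3d(y,a)\quad\text{for all }y\in C_j\text{ and }a\in A.
\end{equation}
Define
\[ Z_j=\{a_j\}\times[4^{-j},2\cdot4^{-j}],\qquad Z=(A\times\{0\})\cup\bigcup_{j\in J}Z_j. \]
The pieces of $Z$ are pairwise disjoint, and $Z$ is closed in $A\times I$. Each $Z_j$ is an arc, so there is a $\theta$-faithful map $T_j:C(Z_j)\to C(C_j)$. For $g\in C(Z)$ put
\[ Tg(y)=\begin{cases} g(y,0)&\text{if }y\in A,\\[2pt] \sum_{j:\,y\in C_j}p_j(y)\,T_j(g\res Z_j)(y)&\text{if }y\in U.\end{cases} \]

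We check that $Tg$ is continuous. On $U$ this follows from local finiteness. Let $a\in A$ and $\eta>0$. Choose $r>0$ so that $|g(b,t)-g(a,0)|\le\eta$ for all $(b,t)\in Z$ with $d(b,a)<r$ and $t<r$. Let $W$ be the neighborhood of $a$ obtained by removing from $B(a,r/3)$ the finitely many $C_j$ with $2\cdot4^{-j}\ge r$. If $y\in W\cap C_j$, then \eqref{dug} shows that $|g-g(a,0)|\le\eta$ on $Z_j$. As $T_j$ has norm $1$ and preserves constants, $|T_j(g\res Z_j)(y)-g(a,0)|\le\eta$. Averaging over $j$ gives $|Tg(y)-Tg(a)|\le\eta$ for $y\in W\cap U$. The same inequality holds on $W\cap A$ by the choice of $r$.

So $T$ is a linear map into $C(K)$. It is positive and $T1=1$. For each $y$, the functional $g\mapsto Tg(y)$ is a finite sum of continuous functionals on $C_p(Z)$. Thus (F1) holds.

Let $\mu\in M(K)$. Write $\mu_0$ for $\mu\res A$ transferred to $A\times\{0\}$, and let $\mu_j=p_j\mu\in M(C_j)$. Since $(p_j)_j$ is a partition of unity on $U$, we have $\|\mu_0\|+\sum_{j\in J}\|\mu_j\|=\|\mu\|$. By dominated convergence,
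\[ T^*\mu=\mu_0+\sum_{j\in J}T_j^*\mu_j . \]
The summands are carried by the disjoint sets $A\times\{0\}$ and $Z_j$. Therefore
\[ \|T^*\mu\|=\|\mu_0\|+\sum_{j\in J}\|T_j^*\mu_j\|\ge\theta\|\mu\|, \]
which is (F2). If $T^*\mu$ has finite support, then each summand has finite support, and all but finitely many are zero. By (F3) and (F2) for the maps $T_j$, the same is true of the measures $\mu_j$. So $\mu=\mu\res A+\sum_{j\in J}\mu_j$ has finite support, and (F3) holds.
\end{proof}

\begin{thm}\label{key}
For every strongly countable dimensional compactum $K$ and every $0<\theta<1$ there is a $\theta$-faithful map $C(I)\to C(K)$.
\end{thm}

\begin{proof}
We use transfinite induction on the fd-height $\alpha+1$ of $K$, proving the statement for all $\theta$ at once.

\paragraph{Base Case: $\alpha=0$.} This is Corollary~\ref{fd}.

\paragraph{Inductive Step: $\alpha>0$.} Let $A=K^{[\alpha]}$, a non-empty, finite dimensional, proper closed subset of $K$. A compactum $C\subseteq K\setminus A$ satisfies $C^{[\alpha]}\subseteq C\cap A=\emptyset$, and so has smaller fd-height than $K$. Hence there is a $\sqrt\theta$-faithful map $C(I)\to C(C)$. Lemma~\ref{glue} now gives a compactum $Z\subseteq A\times I$ and a $\sqrt\theta$-faithful map $C(Z)\to C(K)$. Since $Z$ is finite dimensional, Corollary~\ref{fd} gives a $\sqrt\theta$-faithful map $C(I)\to C(Z)$. The composition is $\theta$-faithful by Lemma~\ref{comp}.
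\end{proof}

Part~(a) of Theorem~\ref{main1} follows by choosing $1/c<\theta<1$ and applying Lemma~\ref{open}.

\section{Constructing Open Surjections from $C_p(\R)$}\label{Rdom}

In Theorem~\ref{main2}, (b) trivially implies (c), and the implication from (c) to (a) is \cite[Theorem 2(b)]{GF}. For the remaining implication we recast the gluing argument of \cite[Section 3]{GF} as a product decomposition, which shows that it preserves openness. We use the fact that a continuous linear map with a continuous linear right inverse is an open surjection.

\begin{proof}[Proof that (a) implies (b) in Theorem~\ref{main2}]
Let $K_1\subseteq K_2\subseteq\cdots$ be non-empty compact sets witnessing that $X$ is $k_\omega$. By (a), each is a strongly countable dimensional compactum. For $n\ge2$, Dugundji's theorem \cite{Dug} provides a continuous linear extension operator $e_n:C_p(K_{n-1})\to C_p(K_n)$. Put $E_1=C_p(K_1)$ and $E_n=C_p(K_n;K_{n-1})$ for $n\ge2$. Define a continuous linear map $H:C_p(X)\to\prod_nE_n$ by
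\[ (Hf)_1=f\res K_1,\qquad (Hf)_n=f\res K_n-e_n(f\res K_{n-1})\quad(n\ge2). \]
Given $(h_n)_n$ in the product, set $f_1=h_1$ and $f_n=e_n(f_{n-1})+h_n$. Each $f_n$ extends its predecessor, and their union is continuous because $X$ is $k_\omega$. This defines the inverse of $H$. The inverse is continuous, since $f_n$ depends continuously on $h_1,\dots,h_n$. So $H$ is a linear homeomorphism.

For $n\ge2$, the map $f\mapsto f-e_n(f\res K_{n-1})$ is a continuous linear projection of $C_p(K_n)$ onto $E_n$. Together with Theorem~\ref{main1}(a), this gives an open continuous linear surjection $C_p(I)\to E_n$ for every $n$. A product of open surjections is an open surjection, so $C_p(X)$ is an open continuous linear image of $C_p(I)^{\N}$. Finally, identify $C_p(I)^{\N}$ with $C_p(D)$, where $D=\bigcup_n[2n,2n+1]$. The restriction map $C_p(\R)\to C_p(D)$ has a continuous linear right inverse, again by Dugundji's theorem, and so is open and onto.
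\end{proof}

In contrast with Theorem~\ref{main1}(b), the reals $u$-dominate every compactum $K$, including the Hilbert cube. To see this, let $D_0=C(K)$, and for $n\ge1$ let $D_n$ be the closed ball of radius $2^{-n}$ about $0$ in $C(K)$. Each $D_n$ is convex and norm separable. So a polygonal path through a dense sequence gives a $1$-Lipschitz map $\gamma_n:\R\to D_n$ with dense image. The map $f\mapsto\sum_{n\ge0}\gamma_n(f(n))$ is uniformly continuous on $C_p(\R)$, even into the norm of $C(K)$. It is onto, because for any $h\in C(K)$ we can choose reals $t_0,t_1,\dots$ successively so that $h-\sum_{k\le n}\gamma_k(t_k)\in D_{n+1}$ for all $n$.

\section{Properties Preserved by $u$-Domination}\label{Pdom}

We now prove Theorem~\ref{main3}. For the next two lemmas, fix compacta $X$ and $Y$, a uniformly continuous map $T:C_p(X)\to C_p(Y)$, and $r>0$. Let $B=\{f\in C(X):\|f\|\le r\}$. This is a dense subset of the product $Q=[-r,r]^X$. For each $y\in Y$, the uniformly continuous function $f\mapsto Tf(y)$ on $B$ extends to a continuous function $\Lambda_y:Q\to\R$.

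For $\delta,\epsilon>0$, say that a finite set $F\subseteq X$ \emph{$(\delta,\epsilon)$-controls} $y$ if
\[ |Tf(y)-Tg(y)|\le\epsilon\quad\text{whenever }f,g\in B\text{ and }|f-g|<\delta\text{ on }F. \]
This notion has the following properties.
\begin{itemize}
\item[(C1)] For all $y$ and $\epsilon$ there are a finite $F$ and a rational $\delta$ such that $F$, and hence any larger finite set, $(\delta,\epsilon)$-controls $y$.
\item[(C2)] If $F$ $(\delta,\epsilon)$-controls $y$, then $|\Lambda_y(u)-\Lambda_y(v)|\le\epsilon$ for all $u,v\in Q$ with $|u-v|<\delta$ on $F$.
\item[(C3)] For fixed $q,\delta,\epsilon$, the set of all $(y,x_1,\dots,x_q)$ such that $\{x_1,\dots,x_q\}$ $(\delta,\epsilon)$-controls $y$ is closed in $Y\times X^q$.
\end{itemize}
Here (C1) follows from uniform continuity. Property (C2) holds because the pairs in question form an open subset of $Q^2$, and $B^2$ is dense in $Q^2$. For (C3), a failure of control is witnessed by two continuous functions and finitely many strict inequalities, and these persist at nearby points.

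Now define
\[ w(y,x)=\sup\{|\Lambda_y(u)-\Lambda_y(v)|:u,v\in Q\text{ agree on }X\setminus\{x\}\}, \]
and let $E(y)=\{x\in X:w(y,x)>0\}$.

\begin{lem}\label{ess}
Suppose $F$ $(\delta,\epsilon)$-controls $y$. Then
\begin{itemize}
\item[(i)] $w(y,x)\le\epsilon$ for all $x\notin F$;
\item[(ii)] $F\cap E(y)$ also $(\delta,\epsilon)$-controls $y$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) follows from (C2). For (ii), let $f,g\in B$ with $|f-g|<\delta$ on $F\cap E(y)$. Let $u\in Q$ equal $g$ on $F\setminus E(y)$ and $f$ elsewhere. We can pass from $f$ to $u$ by changing, one at a time, finitely many coordinates outside $E(y)$. So $\Lambda_y(u)=Tf(y)$. Since $|u-g|<\delta$ on $F$, (C2) gives $|Tf(y)-Tg(y)|\le\epsilon$.
\end{proof}

\begin{lem}\label{graphs}
There is a countable family of continuous maps $s_i:Y_i\to X$, with each $Y_i$ closed in $Y$, such that $E(y)=\{s_i(y):y\in Y_i\}$ for every $y\in Y$.
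\end{lem}

\begin{proof}
Fix a countable base for $X$. For a basic open set $V$, an integer $q\ge0$ and positive rationals $\delta,\epsilon$, let $H=H(V,q,\delta,\epsilon)$ be the set of all $(y,x)\in Y\times V$ such that
\begin{itemize}
\item[(1)] $\{x,x_1,\dots,x_q\}$ $(\delta,\epsilon)$-controls $y$ for some $x_1,\dots,x_q\in X\setminus V$, and
\item[(2)] $|Tf(y)-Tg(y)|>2\epsilon$ for some $f,g\in B$ which agree on $X\setminus V$.
\end{itemize}
By (C3) and the compactness of $X\setminus V$, condition (1) defines a closed subset of $Y\times X$. Condition (2) defines an open subset. Hence $H$ is $\sigma$-compact.

Let $(y,x)\in H$, with witnesses as in (1) and (2). Let $u\in Q$ equal $g$ at $x$ and $f$ elsewhere. Then $u$ agrees with $g$ on $\{x,x_1,\dots,x_q\}$, so $|\Lambda_y(u)-\Lambda_y(g)|\le\epsilon$ by (C2). Therefore
\[ w(y,x)\ge|\Lambda_y(f)-\Lambda_y(u)|>\epsilon. \]
On the other hand, $w(y,x')\le\epsilon$ for every $x'\in V\setminus\{x\}$, by Lemma~\ref{ess}(i). So $x\in E(y)$, and $x$ is determined by $y$ as the only point of $V$ at which $w(y,\cdot)$ exceeds $\epsilon$. Thus $H$ is the graph of a function.

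Conversely, let $x\in E(y)$. Take $u,v\in Q$ agreeing off $x$, and a rational $\epsilon>0$, with $|\Lambda_y(u)-\Lambda_y(v)|>4\epsilon$. By (C1), some finite $F$ containing $x$ $(\delta,\epsilon)$-controls $y$, with $\delta$ rational. Choose a basic $V$ with $V\cap F=\{x\}$. By Tietze's theorem there is $f\in B$ equal to $u$ on $F$, and then there is $g\in B$ equal to $f$ on $X\setminus V$ with $g(x)=v(x)$. Since $g=v$ on $F$, two applications of (C2) give $|Tf(y)-Tg(y)|>2\epsilon$. So $(y,x)\in H(V,|F|-1,\delta,\epsilon)$.

It follows that $\{(y,x):x\in E(y)\}$ is a countable union of compact sets, each the graph of a function. Such a function has closed domain and is continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
Let $T:C_p(X)\to C_p(Y)$ be a uniformly continuous surjection. Since $X$ is compact metrizable, so is $Y$. This consequence of a theorem of Uspenskii is proved in \cite[Section 3]{GKM}.

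The Banach space $C(Y)$ is covered by the images of the balls of integer radius in $C(X)$. By the Baire category theorem, we can fix $r$ so that the norm closure of $T(B)$ contains a closed ball, say with center $h$ and radius $\rho>0$. Let $s_i:Y_i\to X$ be given by Lemma~\ref{graphs} for this $r$. For a finite sequence of indices $\mathbf i=(i_1,\dots,i_q)$ and a rational $\delta>0$, put
\[ Y(\mathbf i,\delta)=\big\{y\in Y_{i_1}\cap\dots\cap Y_{i_q}:\{s_{i_1}(y),\dots,s_{i_q}(y)\}\ (\delta,\rho)\text{-controls }y\big\}. \]
(If $q=0$, the intersection is $Y$ and $X^q$ is a point.) These countably many sets are closed by (C3). They cover $Y$ by (C1), Lemma~\ref{ess}(ii) and Lemma~\ref{graphs}.

We show that the continuous map $s=(s_{i_1},\dots,s_{i_q}):Y(\mathbf i,\delta)\to X^q$ is finite-to-one. Let $P$ be a finite subset of the fiber over $(x_1,\dots,x_q)$. For each $\sigma\in\{-1,1\}^P$, Tietze's theorem gives $h_\sigma\in C(Y)$ with $\|h_\sigma-h\|\le\rho$ and $h_\sigma=h+\rho\sigma$ on $P$. Choose $f_\sigma\in B$ with $\|Tf_\sigma-h_\sigma\|<\rho/2$. If $\sigma$ and $\tau$ differ at $y\in P$, then $|Tf_\sigma(y)-Tf_\tau(y)|>\rho$. As $\{x_1,\dots,x_q\}$ $(\delta,\rho)$-controls $y$, we get $|f_\sigma(x_k)-f_\tau(x_k)|\ge\delta$ for some $k$. So the $2^{|P|}$ vectors $(f_\sigma(x_k))_{k\le q}$ in $[-r,r]^q$ are pairwise at least $\delta$ apart in the maximum norm. Hence
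\[ 2^{|P|}\le(1+2r/\delta)^q, \]
and the fiber is finite.

For the last assertion we use two classical results (see \cite{Eng}). By Hurewicz's theorem, if a compactum $C$ has a continuous finite-to-one map into a compactum $D$, then $\dim C\le\dim D$. By the countable sum theorem, a compactum covered by countably many closed sets of dimension at most $n$ has dimension at most $n$. If $X$ is zero-dimensional, then so is each $X^q$, hence each non-empty $Y(\mathbf i,\delta)$, and hence $Y$. If $X$ is strongly countable dimensional, then $X^q$ is a countable union of finite dimensional compacta. Their preimages under $s$ are compact, finite dimensional, and cover $Y(\mathbf i,\delta)$. So $Y$ is strongly countable dimensional.
\end{proof}

This completes the proof of Theorem~\ref{main1}. We finish with two consequences. The first identifies the compacta which dominate as much as $I$ does. That the pseudo-arc does not $\ell$-dominate $I$ was already known, see \cite{KL}.

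\begin{cor}
For a compactum $X$ the following are equivalent: (i) $X$ contains an arc; (ii) $X$ $\ell$-dominates every strongly countable dimensional compactum; (iii) $X$ $u$-dominates $I$.
\end{cor}

\begin{proof}
To get (ii) from (i), restrict to the arc and apply Theorem~\ref{main1}(a). Clearly (ii) implies (iii). Assume (iii). By Theorem~\ref{main3} and Baire category, some non-trivial closed interval has a continuous finite-to-one map into a finite power of $X$. One of its coordinates is a non-constant path in $X$, and the image of such a path contains an arc.
\end{proof}

The second shows that the constant in Theorem~\ref{main1}(a) is optimal.

\begin{cor}\label{sharp}
If $K$ is a compactum and $T:C_p(I)\to C_p(K)$ is $1$-good, then $\dim K\le1$.
\end{cor}

\begin{proof}
The map $T$ takes the closed unit ball onto the closed unit ball, so $T^*$ is an isometry. For $y\in K$ let $\mu_y$ be the image under $T^*$ of the point mass at $y$. It has norm $1$, and it has finite support because $T$ is pointwise continuous. For $y\ne z$ we have $\|\mu_y+\mu_z\|=\|\mu_y-\mu_z\|=2$, so $\mu_y$ and $\mu_z$ have disjoint supports. Apply Lemma~\ref{graphs} with $r=1$, noting that $E(y)$ is the support of $\mu_y$. The closed sets $Y_i$ cover $K$, and each $s_i:Y_i\to I$ is injective, hence an embedding. The countable sum theorem gives $\dim K\le1$.
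\end{proof}

\end{document}
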